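\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{construction}[proposition]{Construction}

\newcommand\cO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\sS{\mathscr{S}}
\newcommand\Dop{\Delta^{\mathrm{op}}}
\newcommand\bAlg{\mathbf{Alg}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\sSet}{sSet}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\title[Sifted homotopy colimits of equivariant algebras]{On sifted homotopy colimits of algebras over an arbitrary equivariant operad}
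\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\begin{center}
\textbf{Abstract}
\end{center}
Marc showed that sifted homotopy colimits of algebras over a $\Sigma$-free equivariant operad, such as an $N_\infty$-operad, are computed on underlying equivariant spaces. We give a short proof, which does not need $\Sigma$-freeness. It rests on one explicit adjunction, and involves neither cell attachments nor cofibrant replacements.
\end{quote}

\tableofcontents

\section{Introduction}

Algebraic structures up to coherent homotopy can be described by strict algebras over a topological or simplicial operad \cite{May}, or by algebras over an $\infty$-operad \cite{HA}. The usual way to compare the two is the monadicity theorem, and for this one has to know that the forgetful functor from strict algebras commutes with sifted homotopy colimits. For $\Sigma$-cofibrant operads, this belongs to the work of Pavlov and Scholbach \cite[Section 7]{PS}, which builds on that of Berger and Moerdijk \cite{BM03,BM07}.

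Fix a finite group $G$. The main examples of $G$-equivariant operads, the $N_\infty$-operads of Blumberg and Hill \cite{BH}, lie outside this theory. Marc showed that they are usually not $\Sigma$-cofibrant, and that a cofibrant diagram of algebras can have a non-cofibrant underlying diagram \cite[Propositions 2.1 and 2.4]{Marc}. He nevertheless proved that sifted colimits are preserved whenever the operad is \emph{$\Sigma$-free}, meaning that $\Sigma_r$ acts freely on its $r$-ary operations for all $r$ \cite[Corollary 3.21]{Marc}. His argument introduces two new classes of cofibrations, computes fixed points of twisted pushout-products, and controls cellular extensions of operads by an induction on trees. The purpose of this note is to give a direct proof, which also removes the hypothesis on the operad.

\begin{thmintro}[Corollary \ref{main}]\label{intro}
Let $\cO$ be any operad in the category $\sSet^G$ of $G$-simplicial sets. Write $W_G$ for the maps that induce weak homotopy equivalences on $H$-fixed points for all subgroups $H\subseteq G$. Then the forgetful functor of $\infty$-categories
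$$
U\colon \Alg_{\cO}\left(\sSet^G\right)\left[W_G^{-1}\right]\longrightarrow \sSet^G\left[W_G^{-1}\right]=\sS^G
$$
commutes with sifted colimits.
\end{thmintro}

By a theorem of Lurie, which Marc also uses, it suffices to treat directed diagrams and simplicial objects. In the first case, the strict colimit is already homotopy invariant. For a simplicial object $X$ in algebras, we show that the zigzag of algebras
$$
X_n\longrightarrow (\diag X)^{\Delta^n}\overset{\sim}{\longleftarrow}\diag X
$$
is a colimit cocone. The underlying zigzag of $G$-simplicial sets does not depend on $\cO$, and the theorem follows.

The idea of exploiting a geometric realisation that preserves products and weak equivalences is not new. That realisation respects operad actions goes back to May \cite{May}; see also \cite[Section 7]{Man}. Wimmer \cite{Wim} used this idea for equivariant commutative ring spectra. Closest to us is Lenz, who uses it for algebras in simplicial sets and in categories with a monoid action, and who also notes that filtered colimits of algebras are homotopy invariant; see \cite[Section 1.3 and Propositions 1.23 and 2.27]{Lenz}. Theorem \ref{intro} could also be assembled along those lines. That route has two further steps: comparing the realisation formed in algebras, which is a coend of tensors of algebras, with the underlying one, and identifying realisation with the homotopy colimit through the Reedy theory of simplicial model categories. We avoid both by working with the right adjoint $A\mapsto A^{\Delta^\bullet}$ of the diagonal, which is weakly equivalent to the constant diagram functor on \emph{all} objects. This adjunction is itself classical (compare \cite{RSS}), and so is the descent of adjunctions to localisations (compare \cite[Section 7.1]{Cis}). Our contribution is the observation that they are enough.

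The results we quote are stated as Facts \ref{sifted}, \ref{strict}, \ref{model} and \ref{simp}. None of them concerns the behaviour of the forgetful functor on colimits, and nothing from \cite{Marc} is used. For an application of the theorem to higher Mackey functors, see \cite{MarcMackey}.

\section{Colimit cocones from homotopical adjunctions}

In this section, we explain how to recognise a colimit cocone in the localisation of a model category.

\begin{notation}
For a category $\cC$ with weak equivalences, $\cC_\infty$ denotes its $\infty$-categorical localisation. Weak equivalences in $\fun(I,\cC)$ are defined objectwise, and $c\colon\cC\to\fun(I,\cC)$ is the constant diagram functor. A functor is \emph{homotopical} if it preserves all weak equivalences.
\end{notation}

\begin{fact}[{\cite[Corollary 5.5.8.17 and Proposition 5.3.1.16]{HTT}}]\label{sifted}
A functor between cocomplete $\infty$-categories preserves sifted colimits if it preserves colimits indexed by $\Dop$ and by directed posets.
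\end{fact}

\begin{fact}[{\cite[Remark 1.3.4.16, Propositions 1.3.4.22 and 1.3.4.25]{HA}}]\label{strict}
If $\cM$ is a combinatorial model category, then $\cM_\infty$ is cocomplete, and the canonical functor $\fun(I,\cM)_\infty\to\fun(I,\cM_\infty)$ is an equivalence for every small category $I$.
\end{fact}

\begin{proposition}\label{cocone}
Let $\cM$ be a combinatorial model category and $I$ a small category. Suppose given an adjunction
$$
L\colon \fun(I,\cM)\rightleftarrows \cM : R
$$
with unit $\eta$ and homotopical left adjoint $L$, and a natural weak equivalence $\kappa\colon c\to R$. Then, for every $X\colon I\to\cM$, the zigzag
\begin{equation}\label{zigzag}
X\xrightarrow{\ \eta_X\ } RLX \xleftarrow[\sim]{\ \kappa_{LX}\ } cLX
\end{equation}
defines a colimit cocone in $\cM_\infty$.
\begin{proof}
The functor $R$ is homotopical, by two-out-of-three applied to $\kappa$. For any $\infty$-category $\cD$, restriction identifies $\fun(\cC_\infty,\cD)$ with the full subcategory of $\fun(\cC,\cD)$ on the functors that invert weak equivalences. Hence $L$, $R$, the unit and the counit descend to the localisations, where the triangle identities hold up to homotopy. This gives an adjunction $L\dashv R$ between $\fun(I,\cM)_\infty$ and $\cM_\infty$.

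Likewise, $\kappa$ descends to an equivalence $c\simeq R$. After localisation, $L$ is therefore left adjoint to $c$, with unit $\kappa_{LX}^{-1}\circ\eta_X$ at $X$. Fact \ref{strict} identifies $c$ with the constant diagram functor $\cM_\infty\to\fun(I,\cM_\infty)$, and the universal property of the unit is then that of a colimit cocone.
\end{proof}
\end{proposition}

\section{Diagonals and directed colimits of algebras}

From now on, $\cO$ is an arbitrary operad in $(\sSet^G,\times)$, with $r$-ary operations $\cO_r$. We abbreviate $\Alg_{\cO}(\sSet^G)$ to $\Alg_{\cO}$, take $W_G$ as weak equivalences, and write $\bAlg_{\cO}$ for the localisation.

\begin{fact}[{\cite[Theorem 2.1]{BM07}, \cite[Section 1.3]{Lenz}}]\label{model}
The category $\Alg_{\cO}$ has a combinatorial model structure whose weak equivalences are $W_G$.
\end{fact}

This is the usual transfer by Quillen's path object argument, with the fibrant replacement $\operatorname{Ex}^\infty$ and the interval $\Delta^1$. We need it only in order to apply Fact \ref{strict}.

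\begin{fact}\label{simp}
The diagonal $\fun(\Dop,\sSet)\to\sSet$ is homotopical \cite[Proposition IV.1.7]{GJ}. So is $\colim\colon\fun(I,\sSet)\to\sSet$ for a directed poset $I$, since $\operatorname{Ex}^\infty$ and the homotopy groups of Kan complexes commute with directed colimits.
\end{fact}

\begin{notation}
We write $A[k]$ for the set of $k$-simplices of $A$. Thus $\cO[k]$ is an operad in sets, and $A[k]$ is an $\cO[k]$-algebra whenever $A$ is an $\cO$-algebra. A map of $G$-simplicial sets between $\cO$-algebras is a morphism of algebras exactly when it is a morphism of $\cO[k]$-algebras in each degree $k$. For a simplicial object $X$ and $\alpha\colon[k]\to[n]$, we write $X(\alpha)\colon X_n\to X_k$ for the induced map.
\end{notation}

\begin{construction}\label{cons}
For $X\colon\Dop\to\Alg_{\cO}$, let $\diag X$ be the diagonal $G$-simplicial set, so that $(\diag X)[k]=X_k[k]$. The $\cO[k]$-algebra structures of the sets $X_k[k]$ make it an $\cO$-algebra: its structure maps are the diagonals of the maps $\cO_r\times X_\bullet^r\to X_\bullet$.

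For an $\cO$-algebra $A$, the mapping space $A^{\Delta^n}$, with $G$ acting through $A$, is an $\cO$-algebra under the pointwise operations
$$
\cO_r\times\bigl(A^{\Delta^n}\bigr)^r\longrightarrow\left(\cO_r\times A^r\right)^{\Delta^n}\longrightarrow A^{\Delta^n}.
$$
Thus, for an $\cO$-algebra $B$, a $G$-map $g\colon B\times\Delta^n\to A$ is adjoint to a morphism of algebras $B\to A^{\Delta^n}$ if and only if
\begin{equation}\label{pointwise}
g(-,\alpha)\colon B[k]\to A[k]\ \text{ is a morphism of $\cO[k]$-algebras for all }\alpha\colon[k]\to[n].
\end{equation}
Letting $n$ vary gives a simplicial object $A^{\Delta^\bullet}$ in $\Alg_{\cO}$, and the maps $\Delta^n\to\Delta^0$ induce a natural morphism $\kappa_A\colon cA\to A^{\Delta^\bullet}$.
\end{construction}

\begin{proposition}\label{data}
The hypotheses of Proposition \ref{cocone} hold for $\cM=\Alg_{\cO}$ in the following cases:
\begin{enumerate}
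\item[(a)] $I$ is a directed poset, $L=\colim$, $R=c$ and $\kappa=\id$;
\item[(b)] $I=\Dop$, $L=\diag$, $R=(-)^{\Delta^\bullet}$ and $\kappa$ is as in Construction \ref{cons}.
\end{enumerate}
In both cases, $L$, $R$, $\eta$ and $\kappa$ are computed on underlying $G$-simplicial sets.
\begin{proof}
(a) Directed colimits of simplicial sets commute with finite limits. As they commute with finite products, the forgetful functor $\Alg_{\cO}\to\sSet^G$ creates them. As they commute with fixed points of finite groups, $L$ is homotopical by Fact \ref{simp}.

(b) We begin with the adjunction. Let $X\colon\Dop\to\Alg_{\cO}$ and $A\in\Alg_{\cO}$, and forget the operad actions for a moment. A map $X\to A^{\Delta^\bullet}$ is then a family of $G$-maps $g_n\colon X_n\times\Delta^n\to A$ such that $g_m(X(\beta)x,\alpha)=g_n(x,\beta\alpha)$ for all $x\in X_n[k]$ and $[k]\xrightarrow{\alpha}[m]\xrightarrow{\beta}[n]$. Such families correspond naturally to $G$-maps $f\colon\diag X\to A$, through the mutually inverse formulas
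$$
g_n(x,\alpha)=f\bigl(X(\alpha)x\bigr)\qquad\text{and}\qquad f(y)=g_k\bigl(y,\id_{[k]}\bigr),
$$
where $x\in X_n[k]$, $\alpha\colon[k]\to[n]$ and $y\in X_k[k]$. Each $X(\alpha)$ is a morphism of algebras. So if $f$ is a morphism of algebras, the first formula shows that every $g_n$ satisfies \eqref{pointwise}. Conversely, if every $g_n$ satisfies \eqref{pointwise}, the second formula shows that $f$ is a morphism of algebras. The bijection therefore restricts to an adjunction $\diag\dashv(-)^{\Delta^\bullet}$ on algebras. Its unit is adjoint to $(x,\alpha)\mapsto X(\alpha)x$, which does not involve $\cO$.

Now let $H\subseteq G$ be a subgroup. We have $(\diag X)^H=\diag(X^H)$, so $\diag$ is homotopical by Fact \ref{simp}. On $H$-fixed points, the component of $\kappa_A$ at $[n]$ is the map $A^H\to(A^H)^{\Delta^n}$ induced by $\Delta^n\to\Delta^0$. Since $\Delta^n\to\Delta^0$ is a simplicial homotopy equivalence, so is this map, whether or not $A^H$ is a Kan complex. Hence $\kappa_A$ is a weak equivalence.
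\end{proof}
\end{proposition}

We can now deduce Theorem \ref{intro}.

\begin{corollary}\label{main}
Sifted colimits are preserved by $U\colon\bAlg_{\cO}\to\sS^G$, for any operad $\cO$ in $\sSet^G$.
\begin{proof}
Everything above applies also to $\sSet^G$, which is the category of algebras over the operad whose only operation is the identity. By Facts \ref{model} and \ref{strict}, both $\infty$-categories are cocomplete. By Fact \ref{sifted}, we need only consider diagrams $I\to\bAlg_{\cO}$ where $I$ is a directed poset or $\Dop$. By Fact \ref{strict}, such a diagram is equivalent to the image of a strict diagram $X\colon I\to\Alg_{\cO}$.

By Propositions \ref{cocone} and \ref{data}, the zigzag \eqref{zigzag} for $X$ is a colimit cocone in $\bAlg_{\cO}$, and the zigzag \eqref{zigzag} for $UX$ is a colimit cocone in $\sS^G$. The functor $U$ is induced by the strict forgetful functor, which sends the first zigzag to the second by the last assertion of Proposition \ref{data}. So $U$ preserves the colimit of $X$.
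\end{proof}
\end{corollary}

As a special case, we recover the main result of \cite{Marc}.

\begin{corollary}[Marc]
If $\cO$ is $\Sigma$-free, for instance if it is an $N_\infty$-operad, then sifted colimits in $\bAlg_{\cO}$ are computed in $\sS^G$.
\end{corollary}

\end{document}
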